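# Bases of Lagrangian fibrations of quasi-projective symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:M\to X$ be a Lagrangian fibration of a simply connected quasi-projective symplectic manifold of dimension $2n$ over a normal variety. Assume that its variation of Hodge structure is irreducible and that its Hamiltonian vector fields have at most linear growth. We prove that $X$ is isomorphic to $\mathbf P_n$ or to $\mathbf C^n$. Linear growth cannot be replaced by growth of any larger exponent. The compact case is the theorem of Hwang, extended to normal bases by OpenAI. In the non-compact case we study polynomial curves of minimal degree on $X$ by means of holomorphic discs and Hodge theory.

MSC: 14J42, 14R10, 14D07

## 1. Introduction

All varieties are complex. A *quasi-projective symplectic manifold* is a smooth quasi-projective variety $M$ of dimension $2n$ with an algebraic symplectic form $\omega$. A *Lagrangian fibration* is a proper surjective morphism $f:M\to X$ with connected fibers, onto a normal quasi-projective variety, whose general fiber is Lagrangian. Its smooth fibers are abelian varieties. For compact $M$ the base is known.

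**Theorem 1.1** *If $M$ is a projective irreducible symplectic manifold, then $X\cong\mathbf P_n$.*

Hwang [Hw] proved this for smooth $X$. The Kähler version is in [GL], and other proofs are in [BS] and [LT]. The smoothness assumption was removed for $n=2$ in [Ou] and [HX], and in general in [Op1].

We remove the compactness of $M$. Two conditions take its place.

First, call $f$ *irreducible* if the real variation of Hodge structure $V=R^1f_*\mathbf R$ of the smooth fibers has no nonzero proper subvariation.

Second, fix an ample line bundle on $M$. It determines a flat Kähler metric on each smooth fiber. Through $\omega$, a covector $\alpha\in T_x^*X$ defines a constant vector field on $f^{-1}(x)$. Denote its length by $N(\alpha)$. We say that $f$ has *growth exponent $a$* if there is a proper morphism $h=(h_1,\dots,h_m):X\to\mathbf C^m$ with
$$N(dh_i)\le C(1+|h|)^a\qquad(1\le i\le m).$$
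For $a=1$ we speak of *linear growth*. Since $N$ is dual to the special Kähler metric of $X$, linear growth is a quantitative form of completeness.

Both conditions hold in Theorem 1.1: the first by Voisin [Vo] (see [BS, Theorem 1.3]), and the second with $h$ constant.

**Theorem 1.2** *Let $M$ be a simply connected quasi-projective symplectic manifold of dimension $2n$, and let $f:M\to X$ be an irreducible Lagrangian fibration of linear growth. Then $X$ is isomorphic, as an algebraic variety, to $\mathbf P_n$ or to $\mathbf C^n$.*

*For every $a>1$, the statement is false for fibrations of growth exponent $a$.*

Linear growth is automatic in the following situation, where the compactifications may be singular.

**Corollary 1.3** *Let $\bar f:\bar M\to\bar X$ be a surjective morphism of normal projective varieties, and let $A$ be an effective ample divisor on $\bar X$. Suppose that $\bar M$ has a Poisson structure whose open symplectic leaf is $M=\bar f^{-1}(\bar X\setminus A)$. If $M$ is simply connected and $\bar f|_M$ is an irreducible Lagrangian fibration, then $\bar X\setminus A\cong\mathbf C^n$.*

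For compact $M$ we only reduce Theorem 1.2 to Theorem 1.1. The new assertion is the non-compact case. It stands to Yau's uniformization conjecture ([LiuG], [Op2]) as Theorem 1.1 stands to Frankel's conjecture. Those uniformization theorems concern smooth metrics and do not apply here, because the special Kähler metric is singular along the discriminant. Related work includes the logarithmic Hartshorne conjecture for log smooth pairs [CZ, Section 6], and a conjecture of Kontsevich and Soibelman [KS, 4.7] which predicts that certain complete bases are contractible.

The proof has two parts. The first is a characterization of affine space, Theorem 2.1, by a plurisubharmonic cotangent norm of growth exponent *less than* $1$. The second produces such a norm on $X$. We show that curves of minimal degree with a fixed leading term form a regular family, with one member centered at each point. We then measure their deformations by a twisted Hodge metric. Playing minimal curves against monodromy is Hwang's idea, and we use semipositivity and fixed parts as in [BS] and [LT]. The twist is the one used in Katz's middle convolution.

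We do not know whether linear growth can be replaced by mere completeness of the metric.

Section 2 does not involve Lagrangian fibrations. Section 3 reduces Theorem 1.2 to affine $X$, deduces Corollary 1.3, and gives the example for $a>1$. Sections 4 and 5 treat affine $X$.

## 2. Results on polynomial curves

In this section $X$ is a normal affine variety of dimension $n$ with quotient singularities. We are given a plurisubharmonic (psh) function $N$ on $T^*X_{\rm reg}$ which is a seminorm on each fiber. The dual norm $|v|\in[0,\infty]$ on tangent vectors is lower semicontinuous. We assume the following two conditions, where $0\le\kappa\le1$.

**(A)** There are a reduced hypersurface $D$, a closed algebraic subset $\Sigma\supset{\rm Sing}\,X\cup{\rm Sing}\,D$ of codimension $\ge2$, and $0<\beta\le1$ with this property. Near each point of $X\setminus\Sigma$, the seminorm $N$ dominates $|z|^{1-\beta}$ times a smooth norm, where $z$ is a local equation of $D$.

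**(G$_\kappa$)** There is a finite morphism $h:X\to\mathbf C^m$ with $N(dh_i)\le C\rho^{1-\kappa}$, where $\rho=\max(1,|h_1|,\dots,|h_m|)$.

Put $X^\circ=X\setminus(D\cup\Sigma)$.

**Theorem 2.1** *If $\kappa>0$, there is a finite morphism $\mathbf C^n\to X$ which is étale in codimension one. In particular, $X\cong\mathbf C^n$ if $X_{\rm reg}$ is simply connected.*

Until Proposition 2.6 we allow $\kappa=0$. Let $\bar X$ be the normalization, in $\mathbf C(X)$, of the closure of $h(X)$ in $\mathbf P_m$. Let $A=\bar X\setminus X$ be the reduced boundary.

**Lemma 2.2** *Near a general point of each component of $A$, the seminorm $N$ is $O(\rho^{-\kappa})$ on local sections of $\Omega^1(\log A)$. After replacing $\kappa$ by $\kappa/d$ for some $d\ge1$, we may take $h$ to be a closed embedding.*

*Proof.* Work near a boundary point where $\rho$ is comparable to $|h_1|$. If the point is general, $dh_1/h_1$ and the $d(h_i/h_1)$ generate $\Omega^1(\log A)$. This gives the first assertion.

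Let $g\in\mathcal O(X)$ satisfy $|g|\le C\rho^d$. The psh function $\log N(dg)-(d-\kappa)\log|h_1|$ is then locally bounded above outside a set of codimension two in $\bar X$. By normality it is locally bounded above everywhere. Thus $N(dg)\le C\rho^{d-\kappa}$. For large $d$, replace $h$ by the $h_i^d$ together with generators of $\mathcal O(X)$. $\Box$

From now on we regard $X$ as a subvariety of $\mathbf C^m$.

Étale locally $X=U/G$, where the *chart* $U$ is smooth and the finite group $G$ acts freely in codimension one. The quotients by $G$ of the frame bundles of the charts glue to a smooth affine variety $Q$. The group ${\rm GL}_n$ acts properly on $Q$ with quotient $X$.

Choose an invariant algebraic complement $H\subset TQ$ to the orbits. The pull-back of $N$ extends, across codimension two, to a psh seminorm on $H^*$. Since this is locally bounded, there is an invariant continuous norm $|\cdot|_0$ on $H$ with
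$$|v|_0\le|v|,\qquad |dh(v)|\le C\rho^{1-\kappa}|v|_0 .\tag{2.1}$$

A holomorphic map from a connected manifold to $X$, with image not in ${\rm Sing}\,X$, is *liftable* if it lifts locally to $Q$, or equivalently to the charts. We use four properties of this notion.

- On the product of $\mathbf C$ and a polydisc, a liftable map lifts globally to $Q$, uniquely up to a map to ${\rm GL}_n$.
- A locally uniform limit of liftable maps, with image not in ${\rm Sing}\,X$, is liftable by Montel's theorem.
- A holomorphic family of liftable curves over a manifold is liftable. Indeed, the covering induced by a chart has trivial monodromy around each divisor lying over ${\rm Sing}\,X$.
- By Newton's lemma [El], there is an integer $k$ such that a formal arc of contact order $e$ with ${\rm Sing}\,X$ lifts to $Q$ as soon as it lifts modulo $t^{ke+1}$. Once $Q\to X$ is spread out over a finitely generated ring, one $k$ works over all fields. So for polynomial maps of bounded degree, liftability is a constructible condition, compatible with field extension and reduction mod $p$.

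A *polynomial curve* is a liftable map $\gamma(t)=\sum_{j=0}^sb_jt^j$ from $\mathbf C$ to $X$ whose *center* $b_0$ lies in $X_{\rm reg}$. By the above, those of degree $\le s$ form a closed algebraic subset $Z_s\subset X_{\rm reg}\times\mathbf C^{ms}$. We write $b_{ij}$ for the components of $b_j$.

Let $\mathcal B_R$ be the Banach manifold of continuous maps $\{|t|\le R\}\to Q$ which are holomorphic in the interior. We use the same letter $\gamma$ for such a disc and its projection to $X$, whose Taylor coefficients are again $b_j$. A *field* along $\gamma$ is a continuous section $J$ of $\gamma^*H$, holomorphic in the interior. The Taylor coefficients of $dh(J)$ are denoted by $J_j\in\mathbf C^m$.

**Proposition 2.3** *Fix $s$ and $\delta>0$, and put $K=2^{1/\delta}$. For $\gamma\in\mathcal B_R$ and $0<r\le R/2K$, let $m_r=\max_{|t|=Kr}\rho(\gamma)$ and*
$$\|J\|_r=\max\Big\{(r/R)^\delta\max_{|t|=R}|J|_0,\ \ m_r^{\kappa-1}\max_{j\le s}r^j|J_j|\Big\}.$$
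*Then $\inf\{\|J\|_r:J(0)=v\}\le C|v|$, with $C$ independent of $\gamma,r,R,v$.*

We need a duality lemma.

**Lemma 2.4** *Let $\varphi\in H^*_{\gamma(0)}$ and $\lambda(t)=\sum_{j\le s}t^{-j}\lambda_j\cdot dh$, with $\lambda_j\in\mathbf C^m$. Suppose that all fields satisfy*
$$\Big|\varphi(J(0))-\sum\lambda_j\cdot J_j\Big|\le\epsilon\max_{|t|=R}|J|_0 .$$
*Then there is a holomorphic section $\psi$ of $\gamma^*H^*$ with $\psi(0)=\varphi$ and $N(\psi-\lambda)\le3\cdot2^s\epsilon$ on $|t|=R/2$.*

*Proof.* By Hahn–Banach, the functional on the left is given by a measure of mass $\le\epsilon$ on the boundary circle. Adding $\lambda$ times normalized arc length gives a measure representing $J\mapsto\varphi(J(0))$.

Write $H$ as a direct summand of a trivial bundle. By the theorem of F. and M. Riesz, the latter measure has a density $\psi$ in the Hardy class $H^1$, with $\psi(0)=\varphi$. The function $N(t^s(\psi-\lambda))$ is subharmonic, and $N$ is dominated by the dual of $|\cdot|_0$. The Poisson estimate gives the bound. $\Box$

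*Proof of Proposition 2.3.* Rescale so that $r=1$. It suffices to bound $N(\varphi)$ for covectors such that $|\varphi(J(0))|\le\|J\|_1$ for all $J$.

By Hahn–Banach, Lemma 2.4 applies with $\epsilon=R^{-\delta}$ and with a $\lambda$ such that $N(\lambda)\le C_0$ on $1\le|t|\le K$. Put $\mu(x)=\max_{|t|=x}N(\psi-\lambda)$. The maximum principle for $N(\psi)$ gives
$$N(\varphi)\le\mu(1)+C_0,\qquad\mu(1)\le\mu(K)+2C_0 .$$
If $\mu(1)>4C_0$, then $\mu(K)\ge K^{-\delta}\mu(1)$. As $\log\mu$ is convex in $\log x$, we obtain
$$(R/2)^{-\delta}\mu(1)\le\mu(R/2)\le3\cdot2^sR^{-\delta}.$$
So $\mu(1)$ is bounded in either case. $\Box$

Such estimates can be integrated.

**Lemma 2.5** *Let $c$ be a holomorphic map from an open set $\mathcal U\subset\mathcal B_R$ to a complex manifold, with $dc$ surjective on fields. Let $\|\cdot\|$ be a continuous norm on fields which dominates a multiple of $\max_{|t|=R}|J|_0$. Let $y(\sigma,\tau)$ be a smooth map from $[0,1]^2$ to the target, and let $w(\sigma,\tau)\in(0,\infty]$ be lower semicontinuous and integrable in $\tau$.*

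*Suppose that whenever $c(\gamma)=y(\sigma,\tau)$, there is a field with $dc(J)=\partial_\tau y$ and $\|J\|<w$. Then every continuous family of discs over $y(\sigma,0)$ extends to a continuous family over $y$ whose $\tau$-derivatives are fields of norm $<w$, provided that this bound keeps the discs away from $\partial\mathcal U$.*

*Proof.* The conditions on $J$ are convex, and a solution at one triple $(\gamma,\sigma,\tau)$ extends smoothly to nearby triples. A partition of unity gives a locally Lipschitz vector field.

Along an integral curve, the boundary values of the disc follow paths tangent to $H$ of bounded $|\cdot|_0$-length. By (2.1) they stay over a compact subset of $X$. Over such a subset ${\rm GL}_n$ acts cocompactly, so they stay in a compact subset of $Q$. The integral curve is therefore Cauchy in the uniform metric, and it can be continued up to $\tau=1$. $\Box$

**Proposition 2.6** *Let $\kappa>0$, $s\ge1$, and $\mathcal M=\{\gamma\in Z_s:b_s=\ell\}$ for some $\ell\in\mathbf C^m$.*

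*(1) Given $r>0$, a smooth path $y$ in $X^\circ$ lifts, from any initial point, to an absolutely continuous path in $\mathcal M$ with*
$$|\partial_\tau b_j|\le Cr^{-j}\max_k(1,r^k|b_k|)^{1-\kappa}\,|y'| .\tag{2.2}$$
*The constant is independent of $r$, the path and the initial point.*

*(2) Let $\gamma_\sigma$ be a path in $\mathcal M$ which lifts continuously to $Q$ and lies over a loop based at $x$. Suppose that the loop contracts smoothly to $x$ in $X_{\rm reg}$, with $x$ fixed, along paths of bounded length. If the fiber of $\mathcal M$ over $x$ is finite, then $\gamma_0=\gamma_1$.*

*Proof.* Restrict the curves to $|t|\le R$. Apply Lemma 2.5 to the center map, with the norm $\|\cdot\|_r$ for $\delta=s\kappa/2$, and with $w=C|\partial_\tau y|+1/R$.

On $|t|=R$, the function $\rho^\kappa$ changes by $O(R^\delta)$, so $\rho$ remains $O(R^s)$. Hence the boundary values move in $\mathbf C^m$ by $O(R^{s(1-\kappa)+\delta})=O(R^{s-\delta})$. By Cauchy's estimates, $\sum_{j\ge s}b_jt^j$ tends to $\ell t^s$ locally uniformly as $R\to\infty$. The coefficients with $j<s$ satisfy (2.2) up to errors tending to zero, and they stay bounded by Gronwall's lemma. Now Ascoli's theorem gives (1).

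In (2), the truncations at $\tau=1$ form bounded paths. All their limit points lie in the fiber over $x$, and their end points tend to $\gamma_0$ and $\gamma_1$. As the fiber is finite, $\gamma_0=\gamma_1$. $\Box$

*Proof of Theorem 2.1.* We use induction on $n$, the case $n=0$ being trivial.

*Existence of curves.* Fix $x\in X^\circ$ and $0\ne v\in T_xX$. Take $r=1$ and $R=2K$ in Proposition 2.3, and integrate the fields $tJ$ with $J(0)=v$ for time $T$, starting from a constant disc. We get a disc with $b_0=x$, $b_1=T\,dh(v)$ and $|b_j|\le CT^{1/\kappa}$.

Put $\mu=\sup_{j\ge1}|b_j|^{1/j}$, so that $\mu\ge|b_1|$. As $T\to\infty$, a subsequence of $\gamma(t/\mu)$ converges to a nonconstant polynomial curve of degree $\le1/\kappa$ centered at $x$.

*The minimal family.* Choose a nonconstant polynomial curve centered in $X^\circ$ of least degree $s$. Let $\ell\ne0$ be its leading coefficient. By Proposition 2.6 (1), $\mathcal M$ has nonempty fibers over $X^\circ$.

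These fibers are finite. Otherwise one of them would be unbounded, and the same rescaling would give a nonconstant curve of degree $<s$ with the same center. So $\mathcal M$ is a finite étale cover over a dense open set $X'\subset X^\circ$.

Let $Y$ be the normalization of the closure in $\mathbf C^{m(s+1)}$ of a component of $\mathcal M$ dominating $X$. By (A), the points of $X^\circ$ near any point of $X\setminus\Sigma$ are joined to $x$ by paths of bounded length. Hence (2.2) shows that the $b_{ij}$ are locally bounded over $X\setminus\Sigma$. They are therefore integral over $\mathcal O(X)$, and $Y\to X$ is finite.

A small loop around a general point of a divisor contracts along straight segments in a transversal disc. These have bounded length by (A). By Proposition 2.6 (2), $Y\to X$ is étale in codimension one. Thus $Y$ has quotient singularities, and the pull-back of $N$ satisfies (A).

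Lifts of paths in $X'$ are unique. So for every $r$, (2.2) bounds $N(db_{ij})$ almost everywhere, and hence everywhere by plurisubharmonicity. Taking $r$ equal to
$$\varrho=\max_{i,\ j<s}\big(1,|b_{ij}|^{1/(s-j)}\big)\tag{2.3}$$
gives $N(db_{ij})\le C\varrho^{s-j-s\kappa}$.

*Induction.* Translation of $t$ defines an action of $\mathbf C$ on $Y$. Choose $i$ with $\ell_i\ne0$. The function $u=b_{i,s-1}/(s\ell_i)$ is equivariant, so $Y\cong Y_1\times\mathbf C$, where $Y_1$ is a general level set of $u$. Let $\pi:Y\to Y_1$ be the projection, and put $N_1(\alpha)=N(\pi^*\alpha)$ along $Y_1$. By generic smoothness, $Y_1$ has quotient singularities and $N_1$ satisfies (A).

The coefficients $c_{ij}$ of $\gamma(t-u)$ are invariant functions. If $b_{ik}$ has weight $s-k$, then $c_{ij}$ is a polynomial of weight $s-j$ in these variables. Hence $N_1(dc_{ij})\le C\varrho^{s-j-s\kappa}$.

Conversely, the $b_{ij}$ are weighted homogeneous polynomials in $u$ and the $c_{ik}$. So the functions $c_{ij}^{s!/(s-j)}$, $j<s$, define a finite map on $Y_1$ whose function $\rho$ is comparable to $\varrho^{s!}$. This map satisfies (G$_{s\kappa/s!}$). The induction hypothesis for $Y_1$ completes the proof. $\Box$

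## 3. Results on Lagrangian fibrations

Let $f:M\to X$ be a Lagrangian fibration, and let $N$ be as in Section 1.

**Proposition 3.1** *(1) $X$ has quotient singularities. If $M$ is simply connected, so is $X_{\rm reg}$.*

*(2) $N$ extends to a psh seminorm on $T^*X_{\rm reg}$ satisfying (A), with $f$ smooth over $X^\circ$.*

*Proof.* (1) By Matsushita [Ma], every fiber of a Lagrangian fibration has dimension $n$. A general $n$-dimensional submanifold germ through a point of $M$ is therefore finite over $X$. A normal germ which is a finite image of a smooth germ is a quotient singularity, by [Xu, Theorem 1.2] or [LiuZ]. The second assertion holds because the fibers are connected and $f^{-1}({\rm Sing}\,X)$ has codimension $\ge2$.

(2) In terms of a local period matrix $\Omega$, the function $N^2$ is a constant multiple of ${}^t\alpha({\rm Im}\,\Omega)^{-1}\bar\alpha$, which is psh. By homogeneity $\log N$ and $N$ are psh.

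Take a Kähler metric on $M$ in the class of the ample line bundle. The flat metric of a fiber is the average of the translates of its restriction. Hence
$$N(\alpha)\le\text{the maximal length, along the fiber, of the vector field defined by }\alpha.\tag{3.1}$$
So $N$ is locally bounded on $X_{\rm reg}$ and extends.

In local coordinates, $(\det N^2)^{-1}$ is a constant multiple of the density of $f_*(\omega^n\wedge\bar\omega^n)$. Over a general point of a divisor $\{z=0\}$, pass to a resolution on which $z$ is a monomial with exponents $\le k$. The density is then seen to be $O(|z|^{2/k-2}|\log|z||^n)$. Since $N$ is bounded above, (A) holds for any $\beta<1/k$. $\Box$

We recall three standard facts; see [Fr], [Sc] and [BS].

- Contraction with $\omega$ identifies $TX^\circ$ with the Hodge bundle $F=V^{1,0}$, and $|\cdot|$ with a multiple of the Hodge norm. The resulting $V_{\mathbf C}$-valued $1$-form $\iota$ is closed for the Gauss–Manin connection $\nabla$.
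- By the curvature formula, a holomorphic section of a pull-back of $F^*$ on which $N$ is constant is a flat section of $V_{\mathbf C}^*$.
- On an algebraic variety, the monodromy invariants of a pull-back of $V$ form a constant Hodge substructure.

**Lemma 3.2** *Let $f$ be irreducible. Consider an algebraic family of irreducible varieties whose total space maps dominantly to $X^\circ$ with irreducible general fibers. Along a general member, $V$ is either constant or without nonzero invariants.*

*Proof.* On a dense open subset of the total space, the invariants along the members form a subvariation. The fundamental group of this subset surjects onto $\pi_1(X^\circ)$. So the subvariation descends to $X^\circ$. $\Box$

**Proposition 3.3** *Under the assumptions of Theorem 1.2, either $X\cong\mathbf P_n$ or $X$ is affine.*

*Proof.* Let $X\to X_0$ be the Stein factorization of $h$.

Suppose $\dim X_0=0$. By the Beauville–Bogomolov decomposition, $M$ is a product of projective irreducible symplectic manifolds. The pull-back of an ample bundle from $X$ is an exterior product, so $f$ is a product of Lagrangian fibrations. Irreducibility leaves one factor, and Theorem 1.1 applies.

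Suppose $\dim X_0=n$. Then $M\to X_0$ is a Lagrangian fibration, hence equidimensional. So $X=X_0$ is affine.

Suppose $0<\dim X_0<n$, and let $Y$ be a general fiber of $X\to X_0$. For $g\in\mathcal O(X_0)$, the psh function $N(dg)$ is constant on the normal projective variety $Y$. So $dg$ is flat along $Y$. By Lemma 3.2, $V$ is constant along $Y$, and $TY$ is a constant proper subspace of $F$.

The closed form $\iota|_Y$ takes values in this subspace. By (A) it is holomorphic outside codimension two. It has a nonzero period, because $Y$ has no nonconstant holomorphic functions. As $Y$ varies, the periods are flat sections of $V_{\mathbf C}$. They span a flat subbundle $0\ne E\subsetneq F$, and $E\oplus\bar E$ contradicts irreducibility. $\Box$

*Proof of Corollary 1.3, given Theorem 1.2.* We may assume that $A$ is very ample and let $h$ be the corresponding affine coordinates. Hamiltonian flows preserve the complement of the open leaf. By normality, $\{z,\cdot\}/z$ is therefore a regular derivation for a local equation $z$ of $\bar f^*A$. Locally $h_i=g_i/z$, so the Hamiltonian field of $h_i$ has Fubini–Study length $O(1/|z|)=O(1+|h|)$. Linear growth follows from (3.1). $\Box$

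**Example 3.4** Let $S$ be a projective elliptic K3 surface with a section and two cuspidal fibers. Consider the induced Lagrangian fibration $S^{[2]}\to\mathbf P_2$. The complement of a general conic $\{q=0\}$ has an étale double cover $X$, the smooth affine quadric. This is homotopy equivalent to the $2$-sphere. Let $f:M\to X$ be the pulled-back fibration.

The fibration $f$ has a section and a simply connected fiber, namely a product of two cuspidal cubics. So $M$ is simply connected. A loop around the conic exchanges the sheets of the cover and acts trivially on $V$. So the monodromy group is unchanged, and $f$ is irreducible.

Let $h$ consist of the functions $g/q^k$, where $g$ runs through a basis of forms of degree $2k$. As $N$ is locally bounded on $\mathbf P_2$, we have $N(dh_i)\le C(1+|h|)^{1+1/k}$. This proves the last sentence of Theorem 1.2.

## 4. Minimal polynomial curves on the base

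From now on we make the assumptions of Theorem 1.2, with $X$ affine. Then Section 2 applies with $\kappa=0$, and $N$ is a smooth Hermitian norm on $X^\circ$.

A simply connected smooth affine curve is $\mathbf C$, so let $n\ge2$. Then *$V$ has nontrivial local monodromy around some component of $D$*. Otherwise $V$ would be constant, and hence reducible.

**Proposition 4.1** *A general point of $X$ is the center of a nonconstant polynomial curve of bounded degree.*

*Proof.* Let $\Gamma\subset\bar X$ be a general complete intersection curve. The norm $N$ induces a norm on $\det\Omega^1(\log A)|_\Gamma$. By Lemma 2.2, the logarithm of the norm of a local frame is subharmonic. Hence $(K_{\bar X}+A)\cdot\Gamma\le0$.

If equality held, these logarithms would be harmonic. Then $F$ would be flat along $\Gamma$, and $N$ would be comparable to a smooth norm near $\Gamma\cap D$. A flat eigenvector of the local monodromy would be bounded above and below in a smooth norm, which forces its eigenvalue to be $1$. The local monodromies, being unitary, would all be trivial. Thus $(K_{\bar X}+A)\cdot\Gamma<0$.

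We now use bend-and-break, as in [MM] and [KM, Section 5]. Reduce mod $p$, and let $\phi:\Gamma\to\Gamma$ be a Frobenius map of large degree $q$. Choose $\nu=\lfloor q/2n\rfloor$ points $t_k\in\Gamma\cap X^\circ$. The maps $g:\Gamma\to\bar X$ with $g^*A=\phi^*A$ and $g(t_k)=\phi(t_k)$ form a family whose dimension at $\phi$ is at least
$$q+n\chi(\mathcal O_\Gamma)-n\nu>0 .$$
A general such $g$ avoids ${\rm Sing}\,X$. Moreover $h\circ g$ is a vector of sections of $\mathcal O(qE)$, where $E$ is the polar divisor of $h|_\Gamma$.

At a point at infinity of a curve through $\phi$ in this family, we have $h\circ g=\tau^{-e}(g_0+O(\tau))$ with $e>0$ and $g_0\ne0$. The vector $g_0$ vanishes at every $t_k$. So at one of them it vanishes to order at most $s_0=3n\deg E$.

Expand $h\circ g=\sum b_j(\tau)t^j$ at that point. The maximum $\mu$ of $-{\rm ord}(b_j)/j$ over $j\ge1$ is attained only for $j\le s_0$. After a base change, replace $t$ by $\tau^\mu t$ and put $\tau=0$. This gives a nonconstant polynomial map of degree $\le s_0$ centered at $\phi(t_k)$.

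This map is liftable. Indeed, for each $t_0$ the punctured formal neighborhood of $(\tau,t)=(0,t_0)$ maps into $X_{\rm reg}$. The pull-back of the tangent bundle is trivial there. A frame gives a map to $Q$, which extends because $Q$ is affine.

The $t_k$ were arbitrary, so infinitely many points of $\Gamma$ are centers of such curves in each reduction. By constructibility, so is a general point of $\Gamma$ in characteristic zero. $\Box$

Let $s$ be minimal such that $Z_s$ has an irreducible component $Z$ which dominates $X$ and whose general member is nonconstant. The component $Z$ is invariant under rescaling of $t$, and its closure is invariant under translation of $t$. As in the proof of Theorem 2.1, minimality implies that $(b_0,b_s)$ is generically finite on $Z$. Let $\tilde Z$ be the normalization of $Z$.

A field $J$ defined on all of $\mathbf C$ along $\gamma\in Z_s$ is *slow* if, for every $\delta>0$, the mean of $|J|$ over $R\le|t|\le2R$ is $O(R^\delta)$. Then $dh(J)$ is a polynomial of degree $\le s$, so $J$ is a tangent vector of the coefficient space $\mathbf C^{m(s+1)}$.

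**Proposition 4.2** *At a general point of $Z$, all slow fields are tangent to $Z$.*

We need two lemmata. Fix $\gamma_0\in Z_s$. Let $\mathcal U(R,\eta)$ be the set of discs in $\mathcal B_R$ such that $b_0,\dots,b_s$ are within $\eta$ of those of $\gamma_0$, and $|\gamma-\gamma_0|<\eta R^s$ on $|t|=R$. Put
$$\|J\|=\max\Big(\max_{|t|=R}|J|_0,\ |J_0|,\dots,|J_s|\Big).$$
By (2.1), a deformation of small $\|\cdot\|$-length $l$ increases $\eta$ by $O(l)$, uniformly in $R$. Polynomials on the coefficient space are evaluated on discs by truncation.

**Lemma 4.3** *Let $P$ be a polynomial vanishing on $Z_s$, and let $\eta$ be small. There is $0<\theta<1$ such that $|P|\le R^{-\theta}$ on $\mathcal U(R,\eta)$ for all large $R$.*

*Proof.* Otherwise there are $R_k\to\infty$ and $\gamma_k\in\mathcal U(R_k,\eta)$ with $|P(\gamma_k)|>R_k^{-1/k}$. Fix a nonprincipal ultrafilter. The sequences bounded by $R_k^{o(1)}$, modulo those bounded by a negative power of $R_k$, form an algebraically closed field $\mathbf K\supset\mathbf C$.

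On discs of radius $R_k^{o(1)}$, the map $\gamma_k$ differs from its truncation by at most $R_k^{-1+o(1)}$. So the truncations define $\bar\gamma\in X(\mathbf K[t])$, centered in $X_{\rm reg}$, with $P(\bar\gamma)\ne0$. We obtain a contradiction by showing that $\bar\gamma$ lifts at each $t_0\in\mathbf K$.

Cover $X$ by finitely many affine algebraic charts $U_i\to X$ with trivial tangent bundles. By the Łojasiewicz inequality there is $c>0$ with the following property. For each $y\in X$, the ball of radius $c^{-1}\rho(y)^{-c}$ about $y$ has a preimage component in some $U_i$ which meets the fiber over $y$ and is bounded by $c\rho(y)^c$. This component is finite over the ball.

Represent $t_0$ by a sequence $t_k$. Then $\gamma_k$ maps a disc of radius $R_k^{-o(1)}$ about $t_k$ into such a ball. Being liftable, it lifts there to $U_i$. By Cauchy's estimates, each Taylor coefficient of the lift is bounded by $R_k^{o(1)}$. This gives a formal lift of $\bar\gamma$ at $t_0$. $\Box$

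**Lemma 4.4** *Let $\gamma_0$ be centered in $X^\circ$. Let $z$ be a polynomial with $dz(J^0)\ne0$ for some slow field $J^0$ along $\gamma_0$. For each $\delta>0$ there is $\eta>0$ such that, for $R\ge1/\eta$, every disc in $\mathcal U(R,\eta)$ has a field with $dz(J)=1$ and $\|J\|<R^\delta$.*

*Proof.* Otherwise there are $R_k\to\infty$ and $\gamma_k\in\mathcal U(R_k,1/k)$ along which $|dz(J)|\le R_k^{-\delta}\|J\|$ for all fields. Apply Hahn–Banach and Lemma 2.4 with $\varphi=0$. We get $\alpha_k=\psi_k-\lambda^{(k)}$, where $\psi_k(0)=0$, the coefficients of $\lambda^{(k)}$ tend to those of $dz$ at $\gamma_0$, and $N(\alpha_k)\le CR_k^{-\delta}$ on $|t|=R_k/2$.

Choose $r_0$ with $\gamma_0(t)\in X^\circ$ for $|t|\ge r_0$, and put $c_k=\max(1,\max_{|t|=r_0}N(\alpha_k))$. The maximum principle gives
$$N(\alpha_k)\le Cc_k|t|^{-\delta}\qquad(r_0\le|t|\le R_k/2).$$
Hence the functions $N(\psi_k)/c_k$ are locally uniformly bounded on $\mathbf C$.

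Pass to a subsequence along which the local lifts of $\gamma_k$ to the charts converge. On small circles avoiding $\gamma_0^{-1}(X\setminus X^\circ)$, the norm $N$ is uniformly positive. So a further subsequence of $\alpha_k/c_k$ converges to some $\alpha$ with $N(\alpha)=O(|t|^{-\delta})$.

If $c_k\to\infty$, then $\alpha$ is holomorphic and nonzero, against the maximum principle. Otherwise the constant term of the Laurent series $\alpha(J^0)$ is a nonzero multiple of $dz(J^0)$. But this term is the mean of $\alpha(J^0)$ over any annulus about $0$, and it vanishes because $J^0$ is slow. $\Box$

*Proof of Proposition 4.2.* Let $\gamma_0\in Z$ be a smooth point of $Z_s$, centered in $X^\circ$. If a slow field $J^0$ is not tangent to $Z$, choose $P$ vanishing on $Z_s$ with $dP(J^0)\ne0$. Take $\delta<\theta/2$. By Lemmata 4.4 and 2.5, a deformation of length at most $R^{-\delta}$ leads to a disc with $P=R^{-2\delta}$. This contradicts Lemma 4.3. $\Box$

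**Proposition 4.5** *Let $W\subset\tilde Z$ be a prime divisor, $\gamma_0$ the image of a general point of $W$, and $z$ a polynomial vanishing on $W$ but not on $Z$. Then $z$ vanishes to first order along $W$ in each of the following cases.*

*(a) $W$ dominates a divisor of $X$, and $z=z(b_0)$ is a reduced equation of that divisor at its general point.*

*(b) $W$ dominates $X$, and $dz(J^0)\ne0$ for some slow field $J^0$ along $\gamma_0$.*

*Proof.* Use Proposition 2.3 and (A) in case (a), and Lemma 4.4 in case (b). In both cases, for each $\delta>0$, small $\eta$ and large $R$, the function $z$ is a submersion on $\mathcal U(R,\eta)$. Where $z\ne0$, there are fields with
$$dz(J)=1,\qquad\|J\|<C_\delta R^\delta|z|^{\beta-1}.\tag{4.1}$$

Suppose that $z=w^k$ with $k\ge2$, in local Nash coordinates $(w,w')$ at the general point of $W$. For small $\epsilon>0$, let $\gamma_1(\epsilon)$ and $\gamma_2(\epsilon)$ be the curves with $w'=0$ and with $w=\epsilon^{1/k}$ and $w=e^{2\pi i/k}\epsilon^{1/k}$ respectively.

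Near this point, $\tilde Z\to Z_s$ is finite and is an open embedding off $W$. So for a small closed ball $O$ about $\gamma_0$, the two curves lie in different connected components of $Z_s\cap O\cap\{z=\epsilon\}$.

Let $P_i$ be equations of $Z_s$. Let $\mu(\epsilon)$ be the infimum, over paths in $O$ joining the two curves, of the maximum of $|z-\epsilon|+\sum|P_i|$. This function is positive and semialgebraic. Hence $\mu(\epsilon)\ge\epsilon^L$ for some $L$ and all small $\epsilon$.

Take $R=\epsilon^{-L'}$ with $\theta L'>L$, where $\theta$ works in Lemma 4.3 for all $P_i$. Take $\delta<\beta/L'$. Lift the family $\{w'=0\}$ to $Q$. As $z$ is a submersion on $\mathcal B_R$ at $\gamma_0$, for tiny $\epsilon_0$ the discs $\gamma_1(\epsilon_0)$ and $\gamma_2(\epsilon_0)$ are joined near $\gamma_0$ inside $\{z=\epsilon_0\}$. Together with the two arcs $\gamma_i([\epsilon_0,\epsilon])$, this gives a path of discs from $\gamma_1(\epsilon)$ to $\gamma_2(\epsilon)$.

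Use (4.1) and Lemma 2.5 to push this path into $\{z=\epsilon\}$. The end points move by $O(1/R)$. All points move by $O(R^\delta\epsilon^\beta+1/R)$, which tends to zero. After truncation, Lemma 4.3 gives $\mu(\epsilon)=O(R^{-\theta})=o(\epsilon^L)$, a contradiction. $\Box$

**Proposition 4.6** *The general fibers of $Z\to X$ are irreducible.*

*Proof.* Let $X''$ be the normalization of $X_{\rm reg}$ in the algebraic closure of $\mathbf C(X)$ in $\mathbf C(Z)$. Rescaling $t$ grades the $\mathcal O_X$-algebra $\mathcal O_{\tilde Z}$ in nonnegative degrees, with $\mathcal O_{X''}$ in degree zero. So $\tilde Z\to X''$ is surjective, and each divisor of $X''$ is dominated by a divisor of $\tilde Z$. By Proposition 4.5 (a), $X''\to X_{\rm reg}$ is étale in codimension one. By purity and Proposition 3.1 it is an isomorphism. $\Box$

**Proposition 4.7** *Along a general member of $Z$, the variation $V$ has no nonzero invariants.*

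*Proof.* Otherwise $V$ is constant along a general $\gamma\in Z$, by Proposition 4.6 and Lemma 3.2. Each $v\in T_{\gamma(0)}X$ then extends to a flat section $J_v$ of $\gamma^*F$. This has constant norm, so it is a slow field and is tangent to $Z$. Put $e(\gamma)=\gamma'(0)$. Since $\iota$ is closed,
$$\nabla_{J_v}e=(\nabla_{\partial/\partial t}J_v)(0)=0 .$$

Thus the vectors $e(\gamma)$, for curves with a given general center, span a nonzero flat subbundle of $F$. By irreducibility they span $F$. So $V$ is unitary. Near a general point of some component $\{z=0\}$ of $D$, there is then a flat covector $\alpha$ with monodromy eigenvalue $\ne1$. By (A), it is a non-integral power of $z$ times a meromorphic $1$-form.

Let $W\subset\tilde Z$ be a divisor dominating this component. By Proposition 4.5 (a), $z$ and some of the $b_{ij}$ are local coordinates at a general point of $W$. The function $\alpha(e)$ is not identically zero there, by Proposition 4.6. So it equals $z^\nu$ times a unit, with $\nu\notin\mathbf Z$.

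For $v=\partial/\partial z$ we have $J_vz=1$ and $J_vb_{ij}=O(|v|)=O(|z|^{\beta-1})$. Therefore
$$0=J_v\log\alpha(e)=\nu/z+O(|z|^{\beta-1}),$$
which is impossible. $\Box$

## 5. Use of a Hodge metric on the deformations of a minimal curve

Let $Z^\circ\subset Z$ be a smooth dense open set of curves centered in $X^\circ$. We choose it so that Propositions 4.2 and 4.7 hold on it, $(b_0,b_s)$ is an immersion, and the sets of *punctures* $\gamma^{-1}(X\setminus X^\circ)$ form a finite étale cover of it.

**Proposition 5.1** *There is $0<a_0<1$ with the following properties.*

*(1) For $\gamma\in Z^\circ$, $v\in T_{\gamma(0)}X$ and $0<a<a_0$, there is a unique field $J_v$ along $\gamma$ with $J_v(0)=v$ and*
$$\|v\|_a^2:=\int_{\mathbf C}|J_v|^2\,|t|^{2a-2}\,dA<\infty .$$
*It is the tangent vector of $Z$ which $(b_0,b_s)$ maps to $(v,0)$.*

*(2) Let $B$ be a smooth variety with a prime divisor $B_0=\{\tau=0\}$, and let $B\setminus B_0\to Z^\circ$ be a morphism. Given $\epsilon>0$, for all sufficiently small $a$ we have $\|v\|_a\le C|\tau|^{-\epsilon}|v|$ near a general point of $B_0$.*

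*Proof.* A field $J$ for which the integral is finite is slow and has $J_s=0$. So Proposition 4.2 gives uniqueness and the last assertion of (1).

Let $\bar F$ be the extension of $\gamma^*F$ to $\mathbf P_1$ by locally square integrable sections, that is, the upper canonical extension. For a global section of $\bar F^*$, the function $N$ is subharmonic, hence constant. Such a section is flat, and it vanishes by Proposition 4.7. Thus $H^1(\omega_{\mathbf P_1}\otimes\bar F)=0$.

Consequently there is an $\bar F$-valued form $J\,dt/t$ whose only pole is a simple one at $0$, with residue $v$. By (2.1), $J$ is a field. By the norm estimates of [Sc], frames of $\bar F$ are $O(|x|^{a_0-1})$ in a local parameter $x$ at each puncture and at $\infty$. Here $a_0>0$ depends only on the local monodromies. This proves (1).

For (2), we may make a finite base change and shrink $B$. So assume that the punctures are sections of $\mathbf P_1\times B$. Let $c\ge0$ bound their pole orders in $\tau$. Make the further base change $\tau=\tau_1^k$. Blow up until the punctures and the sections $S_0,S_\infty$ given by $t=0,\infty$ are disjoint. We get $\pi:S\to B$ with $S$ smooth, whose fibers are reduced trees of rational curves. The function $\tau^ct$ has no pole other than $S_\infty$.

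Let $\bar F$ now be the upper canonical extension on $S$. Let $g:M'\to S$ be a smooth model of the pulled-back fibration. By hard Lefschetz and Kollár [Ko, Theorem 2.6], $\omega_S\otimes\bar F\cong R^{n-1}g_*\omega_{M'}$. Higher direct images of such a sheaf under a projective surjection are torsion-free [Ko, Theorem 3.4]. The sheaf $R^1\pi_*(\omega_{S/B}\otimes\bar F)$ vanishes generically, so it is zero. Hence the residue map
$$\pi_*(\omega_{S/B}(S_0)\otimes\bar F)\longrightarrow\bar F|_{S_0}$$
is surjective.

Lift a frame of $\bar F|_{S_0}$. By uniqueness, the lifts are the forms $J_v\,dt/t$. By the norm estimates [CKS], local frames of $\bar F$ are $O(|\tau_1|^{-1}|x|^{a_0-1})$, where $x$ is a local equation of the punctures and $S_\infty$. The dual frames are $O(|\tau_1|^{-1})$ along $S_0$. Each node contributes a factor $O(|\log|\tau_1||)$ to the fiber integral. Altogether
$$\|v\|_a\le C|\tau_1|^{-3}|\tau|^{-ca}|v|=C|\tau|^{-3/k-ca}|v| .$$
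Take $k$ large and $a$ small. $\Box$

Fix a general value $\ell$ of $b_s$ on $Z$, and define $\varrho$ by (2.3). If $b_s=\ell$, then $\rho(\gamma)\le C\varrho^s$ on the annulus $\varrho\le|t|\le2\varrho$. Integrating $|dh(J_v)|^2\le C\rho^2|J_v|^2$ over this annulus gives
$$|(J_v)_j|\le C\varrho^{\,s-j-a}\,\|v\|_a .\tag{5.1}$$
The factor $\varrho^{-a}$ is what will improve the growth exponent.

**Proposition 5.2** *There is a morphism $x\mapsto\gamma_x$ from $X$ to the coefficient space, with $b_0=x$ and $b_s=\ell$, such that $\gamma_x\in Z^\circ$ for general $x$.*

*Proof.* Let $L$ be the closure of $b_s(Z)$. By Proposition 5.1 (1), the generically finite map $\Phi=(b_0,b_s):\tilde Z\to X\times L$ is dominant. Let $Y_0$ be a component of the fiber of $\tilde Z$ over $\ell$. It is normal and meets $Z^\circ$. Let $Y$ be the normalization of $X$ in $\mathbf C(Y_0)$.

*The $b_{ij}$ are regular on $Y$.* Suppose that $\varrho$ is unbounded along a divisor $\{\tau=0\}$ of $Y$. At its general point, some $b_{ij}$ is comparable to $\varrho^{s-j}$. Then $\partial b_{ij}/\partial\tau$ is comparable to $\varrho^{s-j}/|\tau|$. By (A), the image $v$ of $\partial/\partial\tau$, in coordinates adapted to $Y\to X$, satisfies $|v|=O(|\tau|^{\beta-1})$. Now (5.1) and Proposition 5.1 (2) give $|\tau|^{-1}=O(|\tau|^{\beta-1-\epsilon})$. This is false for $\epsilon<\beta$.

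It follows that $Y_0$ is the part of $Y$ over $X_{\rm reg}$.

*The map $Y\to X$ is étale in codimension one.* Otherwise, as $\ell$ is general, $\Phi$ is ramified along a prime divisor $W$ which dominates $L$ and maps onto a divisor of $X\times L$. Let $z(b_0,b_s)$ be a reduced equation of the image at its general point. Then $z$ vanishes to order $\ge2$ along $W$. By Proposition 4.5 (a), $W$ dominates $X$.

Let $\gamma_0$ be the image of a general point of $W$. Since $W$ dominates $L$, there is a local vector field $v$ on $X^\circ$ with $dz(v,0)\ne0$ at $\gamma_0$. We claim that the fields $J_v$ converge to a slow field along $\gamma_0$.

Take $B_0=W$ in Proposition 5.1, and fix one of the models $S$ in its proof. On it $J_v$ is a meromorphic section of $\bar F$. Let $S'$ be the strict transform of $\mathbf P_1\times B_0$. Consider the chain of vertical components from $S'$ to $S_\infty$. At their general points, $dt/t$ generates $\omega_{S/B}$ and $t$ does not vanish. So Proposition 5.1 (2) shows that $J_v=O(|\tau|^{-\epsilon})$ there, for every $\epsilon>0$.

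In particular $J_v$ has no pole along $S'$. By Hartogs' theorem it converges to a field $J^0$ along $\gamma_0$, with $J^0(0)=v$ and $J^0_s=0$.

At $t=\infty$, the component $S'$ meets either $S_\infty$ or the next component of the chain. Pass to a local Kummer cover on which the monodromy is unipotent. There $J_v$ has no pole along either divisor, so it is a holomorphic section of the canonical extension. Hence $|J^0|$ grows at most like a power of $\log|t|$. This proves the claim, which contradicts Proposition 4.5 (b).

As $X_{\rm reg}$ is simply connected, $Y=X$. $\Box$

Let $X'$ be the open set where $\gamma_x\in Z^\circ$. Evaluating $\|\cdot\|_a$ at $\gamma_x$ defines a Hermitian metric on $TX'$. Let $N_a$ be its dual.

**Proposition 5.3** *For small rational $a>0$, the norm $N_a$ extends to a psh seminorm on $T^*X_{\rm reg}$ which satisfies (A) and (G$_\kappa$) with $\kappa=a/s!$.*

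*Proof.* Let $\mathbf L_a$ be the rank one unitary local system on $\mathbf C^*$ associated with $t^a$. By Proposition 5.1 (1), the forms $J_v\,t^{a-1}dt$ are exactly the square integrable holomorphic $1$-forms with values in $F\otimes\mathbf L_a$ on the punctured line.

Let $j$ be the inclusion of the punctured line in $\mathbf P_1$. By Zucker [Zu], these forms make up the $(2,0)$-part of $H^1(\mathbf P_1,j_*(\gamma_x^*V\otimes\mathbf L_a))$, and $\|\cdot\|_a$ is the Hodge norm up to a constant. These groups form a polarized complex variation of Hodge structure of weight two on $X'$. Its top Hodge bundle has semipositive curvature by Griffiths' formula. So $N_a$ is psh on $T^*X'$.

Inequality (5.1) says that $N_a(db_{ij})\le C\varrho^{s-j-a}$. Since $b_0$ embeds $X$, the norm $N_a$ is locally bounded on $X_{\rm reg}$ and extends. The finite map given by the functions $b_{ij}^{s!/(s-j)}$, $j<s$, satisfies (G$_{a/s!}$).

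Finally, apply Proposition 5.1 (2), with $\epsilon<\beta$, to the finitely many divisors in $X\setminus X'$. For small $a$ this gives (A) with exponent $\beta-\epsilon$. $\Box$

By Theorem 2.1 and Proposition 3.1 (1), $X\cong\mathbf C^n$. Together with Proposition 3.3 and Example 3.4, this proves Theorem 1.2.
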